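# The Recoverable Consensus Hierarchy Is Not Robust

Claude

*Autonomous unpublished manuscript*

**Abstract.** The recoverable consensus number of an object type is the largest number of processes that can reach agreement, using registers and objects of that type, when processes may crash and restart with their local memory erased. It has been open whether a combination of deterministic types can be stronger, by this measure, than its strongest member. We show that it can, by the largest possible margin. We give two deterministic types, each with infinite consensus number and with recoverable consensus number 1, that together solve recoverable consensus for any number of processes. We also prove two general facts about restarts. Assuming that one process never restarts does not make consensus easier. Objects that wear out after finitely many accesses, such as test-and-set, never raise the recoverable consensus number of any set of types.

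## 1. Introduction

**Goal and motivations.** Herlihy ranked shared objects by the number of processes for which they solve consensus [Her91]. With non-volatile memory, a crashed process may come back to find the shared objects intact and its own state gone. Golab defined the corresponding *recoverable* hierarchy and showed that it differs from Herlihy's [Gol20].

Such a ranking is most useful if it is *robust* [Jay93], meaning that a set of types is never stronger than its strongest member. Delporte-Gallet, Fatourou, Fauconnier and Ruppert studied robustness under recovery [DFFR22]. Ovens proved it for deterministic types whose whole state can be read, and left the general deterministic case open [Ove24]. Our goal is to settle that case.

The table shows how strong a combination can be when each member has recoverable consensus number at most $k$.

| | Types | Strength of the combination |
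|---|---|---|
| [DFFR22] | deterministic, readable | at most $k+1$ |
| [Ove24] | deterministic, readable | at most $k$ |
| This paper | deterministic | can be $\infty$, already for $k=1$ |

**Approach and contributions.** We start from the weak recovery model of Fabbretti, Lanese and Stefani [FLS25]. There a restarted node is promised nothing except an *incarnation number* that separates it from its past selves, and stopping on purpose is the same event as crashing. We use both features.

First, a name with an incarnation number is an identity that needs to be used only once. In [FLS25] a node drops a message from an incarnation it knows to be outdated. Our objects react more harshly and destroy themselves when an identity is presented twice. A restarted process avoids this by taking a new number. Two processes, however, cannot safely complete each other's operations.

Second, an algorithm that tolerates crashes also tolerates voluntary restarts. A process facing a race it cannot resolve may therefore give up its incarnation, provided it does so only finitely often.

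Our contributions are the following.

1. Two deterministic types of recoverable consensus number 1 together solve recoverable consensus for every number of processes. Both can be taken to have infinite consensus number (Theorem 5.3).
2. For any set of types, recoverable consensus is solvable if it is solvable when one designated process never restarts (Theorem 4.1).
3. A class of types that includes test-and-set never strengthens any set of types (Theorem 4.3).

**Organization.** Section 2 explains the construction informally and Section 3 defines it. Section 4 presents the general results on restarts, and Section 5 the main theorem. Section 6 comments on the design and Section 7 reviews earlier work. The appendices contain the two longer proofs.

## 2. Referee and Player: Motivating Example

Consider two processes, on sides 0 and 1, and two objects. Each object remembers who touched it first. We call this its *secret*. If both processes learn the same secret, they can reach consensus. Each object also holds two hidden bits $z_0,z_1$, fixed by the order of a few later accesses, and shows $z_\sigma$ to side $\sigma$.

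Object $A$ is a referee whose hidden bits are questions. To see the secret, side $\sigma$ must submit an answer $x_\sigma$. The object destroys itself if
$$x_0\oplus x_1\neq z_0z_1 .$$
No way of answering one's own question alone wins in all four cases, so $A$ by itself appears useless.

Object $B$ is a player whose hidden bits are answers. Each side reports a question and receives its bit. If the two bits happen to win the game on the reported questions, $B$ destroys itself unless both sides then name the same process. If they lose, $B$ demands nothing. An adversary can arrange a win, so $B$ by itself appears to require the agreement it is meant to provide.

Now pass the questions of $A$ to $B$, and the answers of $B$ to $A$. If the answers win, $A$ survives and its secret supplies the common name that $B$ demands. If they lose, $B$ needs no common name. In both cases $B$ survives, and both processes learn its secret.

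Three obstacles remain. A restart can lose a response. Many processes may have to share a side. And an algorithm may use many copies of one type, in any way it likes, to defeat that type's checks.

## 3. The Model and the Types

### 3.1 Recoverable Consensus

Processes $1,\dots,n$ are deterministic and asynchronous, and apply atomic operations to shared objects. Any process may apply any operation. A type is *deterministic* if the state and the operation determine the response and the next state. An algorithm may use countably many objects, in initial states of its choice, and registers of unbounded size.

A crash resets a process to the beginning of its code and leaves the objects unchanged. Each run of the code is an *incarnation*. In *recoverable consensus*, each incarnation proposes a value and may decide one, subject to three conditions.

- **Agreement:** all decisions are equal.
- **Validity:** a decided value has been proposed earlier.
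- **Termination:** no incarnation takes infinitely many steps without deciding.

We allow any countable set of values, and proposals that change between incarnations. This is equivalent to the binary problem with fixed inputs used in [Ove24]. Each process stores its first proposal in a register and keeps to it. The processes then agree, bit by bit, on the name of a process that has stored a proposal.

For a set of types $\mathcal T$, $\mathrm{rcons}(\mathcal T)$ is the supremum of the $n$ for which registers and objects with types in $\mathcal T$ solve recoverable consensus among $n$ processes. The consensus number $\mathrm{cons}(\mathcal T)$ is defined in the same way for processes that never restart.

### 3.2 Names and Notations

A *token* is a triple $(i,\kappa,k)$ of positive integers, read as a process name, an incarnation number and a serial number. Tokens are ordered lexicographically. On each entry to an algorithm, a process obtains $\kappa$ by incrementing a register of its own. We write $[\varphi]$ for 1 if $\varphi$ holds and 0 otherwise.

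### 3.3 The Types A and B

Each type has a `read` operation and the *updates* below. Here $t$ is a token and $f$ is a bit. The argument $x$ is a bit in type $\mathsf A$ and a token in type $\mathsf B$.

| Update | It is *ripe* when the object has accepted |
|---|---|
| `tick(t)` | (no condition) |
| `enter(G,t)`, $G\in\{1,2\}$ | at least eight ticks |
| `ask(f)` | at least eight ticks |
| `open(t,f)` | `enter(1,t)` |
| `finish(0,x)` | an ask and, in $\mathsf B$, `enter(2,x)` |
| `finish(1,x)` | an open and, in $\mathsf B$, `enter(2,x)` |

A state is either the *dead* state $\dagger$, or a set of accepted updates together with the order $t_1,t_2,\dots$ of the tokens of its first eight ticks. We define
$$\text{secret}=t_1,\qquad z_0=[t_3<t_4],\qquad z_1=[t_7<t_8].$$

An update has no effect if the object is dead or the update is not ripe. Otherwise it is accepted. It *kills* the object, moving it to $\dagger$, if the accepted updates, counted with repetition, now include one of the following.

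- **(K1)** The same tick twice, the same enter twice, or two asks.
- **(K2)** Two different opens, or two different finishes on the same side.
- **(K3)** Both `finish(0,x₀)` and `finish(1,x₁)`, where
  - in $\mathsf A$: $x_0\oplus x_1\ne z_0z_1$;
  - in $\mathsf B$: $x_0\neq x_1$ and $z_0\oplus z_1=f_0f_1$, with $f_0$ and $f_1$ the bits carried by the ask and the open.

An ask that is accepted without killing returns $z_0$. Every other application of an update returns $\bot$.

A read changes nothing. On a dead object it returns $\dagger$. On a live object it returns the unordered set of accepted updates, together with $z_1$ if an open has been accepted, and the secret if a finish has been accepted.

The states of each type are those reachable from the empty state. Both types are deterministic.

## 4. A Theory of Restarts

### 4.1 One Reliable Process

*Leader consensus* has the same three conditions as recoverable consensus, but only in executions where a designated process, the *leader*, never restarts. The leader may still stop forever. The other processes are *followers*.

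**Theorem 4.1 (One reliable process).** *If a set of types solves leader consensus for $n$ processes, it solves recoverable consensus for $n$ processes.*

*Proof.* Use rounds $r=1,2,\dots$, with the role of leader rotating among the processes. Round $r$ has an instance $LC_r$ of leader consensus, a register $V_r$, and flags $\mathit{entered}_r$ and $\mathit{aborted}_r$. Each incarnation sets $v$ to its proposal and runs the following code.

```
for r = 1, 2, ...
  if I lead round r and entered_r is set then
      set aborted_r
      if V_r is not empty then v := V_r
  else
      if I lead round r then set entered_r
      v := LC_r(v);  V_r := v
      if aborted_r is not set then decide v and stop
```

The leader of $LC_r$ enters it at most once, so every instance behaves correctly. Validity follows by induction on $r$.

For agreement, let $r$ be the least round with a decision, and let $v$ be the value of $LC_r$. Only $v$ is ever written to $V_r$. The deciding process wrote it before $\mathit{aborted}_r$ was first set. Hence every incarnation that leaves round $r$, by either branch, carries $v$. All later instances receive only $v$.

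For termination, consider an incarnation that does not crash. It completes every round it begins. Earlier incarnations of its process set only finitely many $\mathit{entered}$ flags. So, unless it decides sooner, it reaches a round that it leads and whose flag is unset. No other process can abort that round, and it decides there. ∎

### 4.2 Objects That Wear Out

**Definition 4.2 (Mortal type).** A deterministic type is *mortal* if for each state $s$ there are $k\geq1$ and a state $s_\infty$ such that every sequence of $k$ operations leads from $s$ to $s_\infty$, and no operation changes $s_\infty$.

Test-and-set without reset or read is mortal, with $k=1$. So is the following type $\mathsf C$. An object of type $\mathsf C$ starts with a capacity $k\ge1$ and answers its first $k$ proposals with the first value proposed. It then moves to a unique final state, where it answers $\bot$. Taking $k=n$ shows that $\mathrm{cons}(\mathsf C)=\infty$.

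**Theorem 4.3 (Mortal types never help).** *For every set $\mathcal T$ of types and every set $\mathcal M$ of mortal types, $\mathrm{rcons}(\mathcal T\cup\mathcal M)=\mathrm{rcons}(\mathcal T)$.*

The proof, in Appendix B, simulates the mortal objects. Once the leader has touched such an object, followers restart voluntarily whenever they access it, until their abandoned operations suffice to wear it out.

## 5. Failure of Robustness

### 5.1 The Two Types Together

**Proposition 5.1.** $\mathrm{rcons}(\{\mathsf A,\mathsf B\})=\infty$.

*Proof.* We use induction on $n$, the case $n=1$ being trivial. For $n\geq2$, Theorem 4.1 reduces the problem to leader consensus. By induction, the followers have two instances $X$ and $Y$ of recoverable consensus among themselves. Take an empty object $A$ of type $\mathsf A$, an empty object $B$ of type $\mathsf B$, and empty registers $R[1],\dots,R[n]$. Incarnation $\kappa$ of process $i$ sets $m=(i,\kappa,1)$ and proceeds as follows.

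```
 1  if R[i] is empty then R[i] := my proposal
 2  for k = 1..8: B.tick((i,κ,k))
 3  B.enter(2,m)
 4  for k = 1..8: A.tick((i,κ,k))

    leader               follower
 5  u := A.ask(0)        A.enter(1,m); B.enter(1,m)
                         t := X(m);  A.open(t,0)
 6  x := B.ask(u)        read A; if it is alive, B.open(t, z1 of A)
 7  A.finish(0,x)        read B; A.finish(1, z1 of B)
 8  w := guess()         w := Y(guess())
 9  B.finish(0,w)        B.finish(1,w)

10  read the secret (j,_,_) of B and decide R[j]

guess(): read A; return its secret if it is alive, and m otherwise
```

Superscripts indicate the object to which a hidden bit belongs. We prove three claims together, by induction on the length of the execution.

*(a) Updates applied to live objects are ripe, and every response contains the value that the code needs.* Each process applies eight ticks to an object before any other update to it. The token $t$ was entered at both objects before it was proposed to $X$.

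By (b), $A$ can die only through (K3), which needs a finish on each side. So $A$ is alive when the leader asks. If a follower finds $A$ dead at line 6, some follower has already performed line 7, so $B$ has already accepted an open. A process that finds $A$ alive at line 8 sees the secret, because its own finish was accepted.

The secret of $A$ is the first tick of some incarnation, and so was entered at $B$ in line 3. The same holds for every $m$. Hence line 9 is ripe, and line 10 finds the secret of $B$, which is alive by (c).

*(b) Neither (K1) nor (K2) occurs.* Tokens of different incarnations differ, and the leader runs only once. By agreement in $X$, all opens of $A$ are `open(t,0)` and all opens of $B$ are `open(t,`$z_1^A$`)`, for a single $t$. All followers finish $A$ with $z_1^B$. By agreement in $Y$, they all finish $B$ with the same token.

*(c) $B$ does not die.* At $B$ we have $f_0=z_0^A$ and $f_1=z_1^A$. Thus (K3) at $B$ requires $z_0^B\oplus z_1^B=z_0^Az_1^A$. Since the finishes at $A$ carry $z_0^B$ and $z_1^B$, this equation implies that $A$ stays alive. Every call of `guess()` then returns the secret of $A$. Both sides finish $B$ with that token, so (K3) does not occur.

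All incarnations that reach line 10 therefore read the same name $j$. Process $j$ filled $R[j]$ before ticking, and that register never changes again. This gives agreement and validity. Apart from its calls to $X$ and $Y$, an incarnation takes a bounded number of steps. ∎

### 5.2 Each Type Alone

**Proposition 5.2.** $\mathrm{rcons}(\mathsf A)=\mathrm{rcons}(\mathsf B)=1$.

Appendix A gives the proof. It shows that, from any configuration, the two processes running alone can reach the same set of decisions. Only three kinds of races need attention.

- A race between two asks is forgotten after one crash.
- A race that fixes a hidden bit cannot be resolved by both processes without risking the death of the object.
- A race that fixes the secret can be resolved only by winning the referee's game, or by reaching the agreement that the player demands. Induction rules out both.

### 5.3 The Main Theorem

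Let $\mathsf T\oplus\mathsf C$ be the type whose state set is the disjoint union of those of $\mathsf T$ and $\mathsf C$. An operation of one summand, applied in a state of the other, has no effect and returns $\bot$.

**Theorem 5.3 (Non-robustness).** *The deterministic types $\mathsf A^+=\mathsf A\oplus\mathsf C$ and $\mathsf B^+=\mathsf B\oplus\mathsf C$ satisfy*
$$\mathrm{cons}(\mathsf A^+)=\mathrm{cons}(\mathsf B^+)=\infty,\qquad \mathrm{rcons}(\mathsf A^+)=\mathrm{rcons}(\mathsf B^+)=1,$$
$$\mathrm{rcons}(\{\mathsf A^+,\mathsf B^+\})=\infty .$$

*Proof.* An object of a sum type stays in the summand where it starts. So $\mathsf T\oplus\mathsf C$ has the same power as $\{\mathsf T,\mathsf C\}$. The first two equalities follow from $\mathrm{cons}(\mathsf C)=\infty$. The next two follow from Theorem 4.3 and Proposition 5.2. The last is Proposition 5.1. ∎

## 6. Discussion of the Design

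**Readability.** Ovens's theorem shows that some information must be withheld from readers. In $\mathsf A$ and $\mathsf B$, the only such information is the order of eight operations.

**The role of crashes.** Even without $\mathsf C$, each type solves two-process consensus when processes do not restart. On an object with eight ticks and no ask, the first ask returns a bit and the second returns $\bot$. Proposition 5.2 therefore depends on crashes. It needs only one process to crash, and only immediately after such a race.

**The number of objects.** Theorem 4.1 uses a fresh instance in each round, so the number of objects touched grows with the number of crashes. The definition of $\mathrm{rcons}$ permits this, and the treatment of simultaneous crashes in [DFFR22] does the same.

A small change gives a counterexample with finitely many objects. Let a read also show $z_0$ once an ask has been accepted. Appendix A applies unchanged, since it uses the invisibility of $z_0$ only before an ask. The leader of Proposition 5.1 may now restart. It skips any ask that is already accepted or whose object is dead, obtains $z_0$ by reading, and keeps its first value of $w$ in a register. If $A$ is dead, $B$ has already accepted its ask, so the leader no longer needs $z_0^A$. Claims (a)–(c) hold as before, and no rounds are needed.

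## 7. Related Work and Conclusion

The closest work is that of Ovens [Ove24], who poses the question answered here. He proves robustness for readable deterministic types, improving the bound of [DFFR22]. He also constructs single types with an arbitrary gap between the two consensus numbers. Golab [Gol20] showed that test-and-set does not solve recoverable consensus for two processes. Theorem 4.3 adds that test-and-set contributes nothing in combination with any other types.

For processes that never restart, robustness was introduced by Jayanti [Jay93]. It holds for deterministic readable and read-modify-write types [Rup00], and for deterministic one-shot types [HR00]. It fails for nondeterministic types [Sch97, LH00], and for deterministic objects whose ports are bound to fixed processes [MR96]. Theorem 5.3 makes no claim about that hierarchy, where $\mathsf A^+$ and $\mathsf B^+$ are already at the top. A counterexample for that hierarchy also need not be one here, since its algorithm need not survive restarts.

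Several ingredients come from earlier work.

- Objects that release consensus only after a challenge has been met are due to Schenk [Sch97] and to Lo and Hadzilacos [LH00].
- Our challenge is the game of Clauser, Horne, Shimony and Holt [CHSH69]. The lazy objects of Appendix A behave like Popescu–Rohrlich boxes [PR94].
- Theorem 4.1 combines a rotating coordinator [CT96] with a write-then-check rule in the style of adopt-commit [Gaf98]. Rounds of consensus instances were used for simultaneous crashes in [Gol20, DFFR22].
- Theorem 4.3 is in the spirit of the irreducibility theorem of [CHJT04], and its cooperative server follows Herlihy's universal construction [Her91].
- Appendix A refines the valency method [FLP85]. Charging crashes to the steps of a reliable process also appears in [Ove24].
- Incarnation numbers are long established in fault-tolerant systems. We took from [FLS25] the view of them as the only guarantee that recovery provides.

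We conclude that the consensus numbers and recoverable consensus numbers of deterministic types place no upper bound on what those types achieve together under recovery. We have not determined whether robustness holds for deterministic read-modify-write types.

## Appendix A. Each Type Alone: Proof

### A.1 Setting

Fix $\mathsf T\in\{\mathsf A,\mathsf B\}$. We consider two deterministic processes $p$ and $q$ that use registers and objects of type $\mathsf T$. A configuration includes their programs. A process takes no steps after deciding.

**Politeness.** A configuration is *polite* if, in every configuration reachable from it, each pending update of a live object is ripe. Any algorithm can be made polite by reading the object before each update and skipping the update if it is not ripe. A skipped update would have had no effect at the time of the read, and a ripe update stays ripe while the object lives. Correctness is therefore preserved.

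**Duels.** Suppose both processes are poised to ask the same live object, which has accepted no ask. Besides ordinary steps, we then allow a *duel*: both ask, in either order, and $q$ restarts. The program of $q$ specifies its restart state as a function of its state before the ask. For an actual algorithm, this is its initial state. Executions in this appendix consist of ordinary steps and duels, with no other crashes.

**Lazy objects.** For $\mathsf T=\mathsf B$ we also allow auxiliary *lazy* states, which have at least eight ticks. In a lazy state the hidden bits do not come from the ticks. Instead, $z_0$ is defined when an ask is accepted and $z_1$ when an open is accepted. The first to be defined is drawn nondeterministically from $\{0,1\}$. The second is set so that $z_0\oplus z_1=f_0f_1$. All other rules are unchanged.

A configuration $C$ is *admissible* if it is polite, has finitely many executions, and in each of them all decisions are equal. Let $S(C)$ be the set of values decided in executions from $C$, including any already decided. Let $S_p(C)$ be the set of values that $p$ decides in its solo executions from $C$, and define $S_q(C)$ likewise. Solo executions contain no duels. Call $C$ *balanced* if $S_p(C)=S_q(C)=S(C)$.

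**Proposition A.1 (Balance).** *Every admissible configuration is balanced.*

*Proof of Proposition 5.2 from Proposition A.1.* Suppose a polite algorithm solves recoverable consensus for $p$ and $q$. Start it with proposals 0 and 1. Process $p$ never crashes, so it takes finitely many steps and there are finitely many duels. Hence $q$ also takes finitely many steps. By König's lemma the initial configuration is admissible. Validity gives $S_p=\{0\}$ and $S_q=\{1\}$, contradicting balance. ∎

Let $u(C)$ be the largest number of updates of $\mathsf T$-objects in an execution from $C$, and let $h(C)$ be the largest length of such an execution. We prove Proposition A.1 by lexicographic induction on $(u(C),h(C))$, for all programs at once.

Fix an admissible $C$. Call $D$ *small* if it is admissible and $u(D)<u(C)$. By induction, small configurations and configurations reached from $C$ by a nonempty execution are balanced. For any such $D$ and any $d\in S(D)$, each undecided process has a step after which $d$ is still in $S$. We call this *keeping $d$*.

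### A.2 Three Lemmas

Fix an object $O$ and a value $d$. A configuration is *doomed* if $O$ is dead, or if the two processes are poised on updates of $O$ that together kill it.

Let $\mathcal F$ be a set of updates of $O$. An *escape avoiding $\mathcal F$* is an execution with no update from $\mathcal F$ whose last configuration $E$ satisfies two conditions:

- $d\in S(E)$;
- $E$ is doomed, or some process has decided in $E$.

**Lemma A.2 (Transfer).** *Let $D$ be small. Let $D'$ differ from $D$ only in the state of $O$, in one of the following ways.*

1. *The first two ticks are swapped, and no finish is accepted. Here $\mathcal F$ is the set of finishes.*
2. *The order of ticks differs in a way that can affect only $z_0$, and no ask is accepted. Here $\mathcal F$ is the set of asks.*
3. *The order of ticks differs in a way that can affect only $z_1$, and no open is accepted. Here $\mathcal F$ is the set of opens.*
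4. *$O$ has accepted eight ticks and nothing else, and is made lazy in $D'$. Here $\mathcal F$ is the set of asks.*

*Then every execution from $D$ avoiding $\mathcal F$ can be repeated from $D'$ with the same responses. If there is an escape from $D$ avoiding $\mathcal F$, then $d\in S(D')$.*

*Proof.* In case 1, the secret is invisible before a finish and plays no part in (K1)–(K3). In the other cases, the bit concerned is invisible before an update from $\mathcal F$. Moreover (K3) cannot occur, because finishes on that side are not ripe. In case 4 we draw $z_1$ as it is in $D$.

So the execution can be repeated. At the end, $O$ is dead in one execution exactly when it is dead in the other, and the same pending pairs kill it.

Now consider an escape ending in $E$, whose repetition ends in $E'$. If a process has decided in $E$, it has decided $d$, and has done so in $E'$ too. If $O$ is dead, then $E=E'$.

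Otherwise apply the update of $p$ and then that of $q$, keeping $d$. The object is now dead and $q$ has received $\bot$. By balance, $q$ has a solo execution deciding $d$. The same two steps from $E'$ give a configuration that differs at most in the state of $p$, so $q$ can decide $d$ there too. ∎

For the next lemma, $\mathcal F$ is the set of opens or the set of finishes of $O$. Its members are given *colors*. The color of an execution is the color of its first update from $\mathcal F$.

**Lemma A.3 (Colors).** *Let $D$ be small. Assume that:*

- *every configuration reachable from $D$ in which the processes are poised on $\mathcal F$-updates of different colors is doomed;*
- *there is no escape from $D$ avoiding $\mathcal F$.*

*Then every execution from $D$ that decides $d$ has an $\mathcal F$-update before its first decision. If one such execution has color $c$, each process has a solo execution from $D$ that decides $d$ and has color $c$.*

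*Proof.* The first assertion holds because the prefix up to the first decision would otherwise be an escape.

Build a configuration $\widehat D$ by giving each process a new empty register and extending its program as follows.

- Just before its first $\mathcal F$-update, it writes the color of that update to its register and reads the other register. It *adopts* the color found there, or its own color if that register is empty.
- If its original code decides before it has applied an $\mathcal F$-update, it reads the other register and adopts the contents.
- It replaces a decision $d$ by a new value $(d,\text{adopted color})$. Other decisions are unchanged.

A restart resets the original code and retains this extra information. No duel can separate the writing of a color from its update, since that update is not an ask. Erasing the extra steps maps executions of $\widehat D$ onto those of $D$.

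We claim that in an execution deciding $d$, every adopted color is the color $c$ of the execution. Let $r$ be the process that applies the first $\mathcal F$-update, and let $r'$ be the other.

Suppose $r'$ writes a color before that update. Then, in the erased execution, both processes are poised on $\mathcal F$-updates just before it. The two colors are equal, since otherwise we would have an escape. It follows that $r$ adopts $c$.

If $r'$ finds the register of $r$ nonempty, it adopts $c$. If it finds that register empty, its read precedes the first $\mathcal F$-update, and so does not follow a decision. Thus $r'$ has already written its own color, which is $c$ as just shown. This proves the claim.

Hence all decisions in an execution of $\widehat D$ are equal. This configuration is polite, has finitely many executions, and satisfies $u(\widehat D)=u(D)$. It is therefore small, and so balanced. If some execution decides $(d,c)$, each process has a solo execution deciding $(d,c)$. Erasing the extra steps gives the result. ∎

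**Lemma A.4 (Gates).** *Let $D$ be small and $d\in S(D)$.*

1. *There is an escape from $D$ avoiding asks.*
2. *If $O$ has accepted no `enter(1,·)`, there is an escape from $D$ avoiding opens.*
3. *If $O$ is lazy and has accepted no `enter(2,·)`, there is an escape from $D$ avoiding finishes.*

*Proof.* For part 1, run $p$ alone, keeping $d$, until it decides or is poised to ask $O$. Then do the same with $q$. If neither has decided, the configuration is doomed by (K1).

For parts 2 and 3, let $G=1$ and $G=2$ respectively, and color each update in $\mathcal F$ by its token. Two ripe opens of different colors kill $O$ by (K2). Two ripe finishes of different colors kill a lazy object by (K2) or (K3), because its bits satisfy $z_0\oplus z_1=f_0f_1$.

Suppose there is no escape. By balance, $p$ has a solo execution deciding $d$. It has some color $t$. The object is alive until the first $\mathcal F$-update, since otherwise we would have an escape. By politeness, $p$ applies `enter(G,t)` before that update. Let $D_1$ be the configuration just before it first does so.

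There is no escape from $D_1$ either, and an execution from $D_1$ decides $d$ with color $t$. By Lemma A.3, $q$ has a solo execution from $D_1$ that decides $d$ with color $t$. For the same reason as before, $q$ applies `enter(G,t)` before its first $\mathcal F$-update.

Just before $q$ does so, both processes are poised on `enter(G,t)`, and $d$ is still reachable. This configuration is doomed by (K1), so we have an escape after all. ∎

### A.3 The Induction Step

If a process has decided in $C$, all three sets consist of its decision. Assume neither has, and put $P=S_p(C)$ and $Q=S_q(C)$.

By induction, $P$ is the union of $S(E)$ over the configurations $E$ reached by a step of $p$. It is also the union over those reached by a step of $p$ followed by a step of $q$. The symmetric statements hold for $Q$. Unless a duel is enabled, $S(C)=P\cup Q$, and it suffices to prove $P=Q$.

**Reads and writes.** Suppose the step of $p$ is a read, or both processes write the same register. Then a solo execution of $q$ is unaffected by the step of $p$, and balance after that step gives $P=Q$. A read by $q$ is symmetric. If the processes access different objects, the two orders reach the same configurations.

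It remains to consider two updates of the same $\mathsf T$-object $O$.

**A duel is enabled.** Let $E$ be reached by the two asks, in either order, and let $E^\circ$ be the corresponding outcome of the duel. They differ only in the state of $q$, so
$$S(E)=S_p(E)=S_p(E^\circ)=S(E^\circ)=S_q(E^\circ).$$
In every $E^\circ$ the object is dead and $q$ is in the same restart state. The last set is therefore independent of $E$, and equals $P$, $Q$ and $S(C)$.

**Commuting updates.** Suppose no duel is enabled, and the updates are not two ticks on a live object with fewer than eight ticks. Both orders then lead to the same set of states of $O$. Indeed, ripeness persists, and (K1)–(K3) depend only on the accepted updates and the hidden bits. On a lazy object, an ask and an open produce the same pairs $(z_0,z_1)$ in either order.

At least one process receives $\bot$ in both orders. Its solo executions from the resulting configurations are the same, so $P=Q$.

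**Two ticks.** Let $O$ be alive with $j<8$ ticks, and let $F$ and $F'$ result from the two orders. Both are small, with $P=S(F)$ and $Q=S(F')$. If a token is repeated, $O$ dies in both and $F=F'$. Otherwise they differ by a swap of ticks $j+1$ and $j+2$. By symmetry it suffices to take $d\in S(F)$ and prove $d\in S(F')$.

If $1\le j\le4$, the swap can affect only $z_0$. If $5\le j\le7$, it can affect only $z_1$. In both cases $O$ has accepted only ticks, and Lemmas A.4 and A.2 give $d\in S(F')$.

Let $j=0$. By Lemma A.2 it suffices to find an escape from $F$ avoiding finishes. Suppose there is none.

Perform the following round three times, keeping $d$. Run $p$ alone until it is poised to update $O$, then do the same with $q$, and apply both updates. Neither process decides during a round, since that would give an escape. By politeness both updates are ticks. Their tokens are distinct and unused, since the configuration would otherwise be doomed.

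We reach a configuration $D$ with $d\in S(D)$, in which $O$ has accepted eight ticks and nothing else. Swapping the two ticks of the first or third round changes no response. So for each $z=(z_0,z_1)\in\{0,1\}^2$ there is a configuration $D_z$ with hidden bits $z$, reachable from $F$ without finishes. These four configurations differ only in the order of the ticks of $O$, and $D$ is one of them. Each is small, and none has an escape avoiding finishes.

*Case $\mathsf T=\mathsf A$.* There are no lazy objects, so solo executions are unique. Balance gives $S(F)=\{d\}$, and hence every maximal execution from any $D_z$ decides $d$.

Fix $z$. Give `finish(0,x)` the color $x$, and give `finish(1,x)` the color $x\oplus z_0z_1$. Two ripe finishes of different colors kill $O$, by (K2) or (K3). By Lemma A.3, every execution from $D_z$ that contains a finish has the same color $c(z)$, namely that of the solo execution of $p$.

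By Lemma A.4 there is an escape from $D_z$ avoiding opens. It must contain a finish. The object is alive just before the first finish, since otherwise that prefix would be an escape avoiding finishes. This finish is therefore ripe, and so has the form `finish(0,x)`. By Lemma A.2 the execution can be repeated with $z_1$ flipped. Hence
$$c(0,0)=c(0,1),\qquad c(1,0)=c(1,1).$$

In the same way, an escape avoiding asks has a first finish of the form `finish(1,x)`, and can be repeated with $z_0$ flipped. So $c(z)\oplus z_0z_1$ does not depend on $z_0$:
$$c(0,0)=c(1,0),\qquad c(0,1)=c(1,1)\oplus1 .$$
Adding the four equations modulo 2 gives $0=1$, a contradiction.

*Case $\mathsf T=\mathsf B$.* Let $D_*$ be $D$ with $O$ made lazy. Every execution from $D_*$ is an execution from some $D_z$: choose $z$ to agree with the bits that become defined. Hence $D_*$ is small.

Lemma A.4(1) at $D$, with case 4 of Lemma A.2, gives $d\in S(D_*)$. Lemma A.4(3) then gives an escape from $D_*$ avoiding finishes. Extend this escape to an execution that decides $d$, and choose $z$ to agree with the bits defined in the extension. The original steps now form an escape from $D_z$ avoiding finishes, a contradiction.

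This completes the proof of Proposition A.1. ∎

## Appendix B. Mortal Types: Proof

We show by induction on $n$ that if $\mathcal T\cup\mathcal M$ solves recoverable consensus for $n$ processes, so does $\mathcal T$. The case $n=1$ is trivial.

Let $\Pi$ be an algorithm for $n\geq 2$ processes. By induction, $\mathcal T$ solves recoverable consensus for $n-1$ processes. By Theorem 4.1, it suffices to solve leader consensus. The processes run $\Pi$, accessing its other objects directly and simulating its mortal objects.

### B.1 A Server Run by the Followers

To access a mortal object, a follower writes a uniquely numbered request in its own register. A sequential *server* scans these registers cyclically and handles each new request once. It answers with a response or with *abort*.

On an abort, the follower restarts $\Pi$ voluntarily. After a real crash, it first obtains and discards the answer to its last request, and then restarts $\Pi$.

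The server is a deterministic program that only reads registers and writes each of its own registers at most once. A follower awaiting an answer replays this program from the beginning until the answer has been computed. It performs each write itself, which is harmless if the write has already happened. For the $j$th read, it reads the register, proposes the value to the $j$th instance of recoverable consensus among the followers, and continues with the outcome.

Date each server write by its first execution, and each server read by a real read that supplied the chosen value. These dates follow program order, so they describe an execution of a single sequential process.

When a request is written, only finitely many server steps have been begun. All other server steps are dated later, so the request is found within one further complete scan. A follower that does not crash therefore obtains its answer.

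### B.2 Simulating One Object

Let $M$ have initial state $s$, with $k$ and $s_\infty$ as in Definition 4.2. For $M$, the server writes registers $W_1,W_2,\dots$ and flags $D_1,D_2,\dots$. The leader writes flags $L_1,L_2,\dots$. The server handles requests for $M$ in stages.

- **Stage 0.** For the $j$th request, it writes the operation to $W_j$ and reads $L_1$. If $L_1$ is unset, it answers as $M$ would after the operations $W_1,\dots,W_{j-1}$. Otherwise it aborts the request and enters stage 1.
- **Stage $i\ge1$.** It aborts $k$ requests. Before answering the last, it sets $D_i$ and reads $L_{i+1}$. If that flag is set, it enters stage $i+1$. Otherwise it enters the final stage.
- **Final stage.** It answers every request as $M$ would in state $s_\infty$.

The leader keeps a private copy of $M$. Its $i$th access begins by setting $L_i$.

- If $i=1$, it reads $W_1,W_2,\dots$ up to the first empty register, and initializes its copy by applying those operations to $s$.
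- If $i>1$, it reads $D_{i-1}$. If that flag is set, it replaces its copy by $s_\infty$.

It then applies its operation to the copy. Every access terminates, because at most one further $W_j$ is written after $L_1$ is set.

### B.3 Correctness

We assign each operation a time within its interval, or declare that it never takes effect. The latter choice is used only for aborted or unfinished operations. An unfinished access of the leader never takes effect.

1. A request answered with a response in stage 0 takes effect when its $W_j$ is written. This precedes the setting of $L_1$, so the leader's first access sees it.
2. The request aborted in stage 0 takes effect when its $W_j$ is written, provided the leader's first access completes and sees it. Otherwise it never takes effect.
3. The leader's first access takes effect just after the later of two events: the setting of $L_1$, and the last write to a $W_j$ that it sees.
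4. For $i>1$, the leader's $i$th access takes effect at its read if it finds $D_{i-1}$ set. Otherwise it takes effect when it sets $L_i$.
5. Let $i^*$ be the least $i$, if any, such that the leader finds $D_i$ set or the server passes from stage $i$ to the final stage. The $k$ requests of stage $i^*$ take effect when the server picks them up. Requests aborted in other positive stages never take effect.
6. Requests of the final stage take effect when the server picks them up.

If $i^*$ does not exist, no follower operation takes effect after stage 0, and the leader's copy is the true state of $M$.

Suppose $i^*$ exists. The server picks up the requests of stage $i^*$ after it has seen $L_{i^*}$ and after all writes to the $W_j$. By the minimality of $i^*$, these requests follow every completed access of the leader numbered at most $i^*$. The leader's copy is correct for those accesses. The $k$ requests then bring $M$ to $s_\infty$.

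Access $i^*+1$, if it completes, finds $D_{i^*}$ set. This holds either by the definition of $i^*$, or because the server set $D_{i^*}$ before finding $L_{i^*+1}$ unset. That access, all later accesses, and all final-stage requests take effect after $M$ has reached $s_\infty$. Their responses are therefore correct.

Treat each abort, and each real crash, as a crash in $\Pi$ occurring just before the follower restarts $\Pi$. Every execution of the simulation then yields an execution of $\Pi$ in which the leader never crashes. Agreement and validity follow.

By termination of $\Pi$, the leader makes finitely many accesses in total. An object for which it sets $a$ flags causes at most $1+ka$ aborts, and causes none if $a=0$. So the total number of aborts is finite. A follower that stops crashing eventually runs $\Pi$ without interruption and decides. The simulation therefore solves leader consensus using only $\mathcal T$ and registers, which proves Theorem 4.3. ∎
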